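\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\HS}{\mathrm{HS}}

\title{$p$-Dirichlet spaces over rectifiable Jordan domains\\ and a sharp Douglas inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<\infty$, a function $u$ on a rectifiable Jordan curve $\Gamma$ has three M\"obius invariant seminorms: the Besov seminorm $\|u\|_{B_p(\Gamma)}$, and the $p$-Dirichlet seminorms $\|u\|_i$ and $\|u\|_e$ of its two harmonic extensions. Wei and Zinsmeister compared them on quasicircles. We prove, with no further hypothesis on $\Gamma$, that
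\begin{enumerate}
\item $\|u\|_{B_p(\Gamma)}\lesssim\|u\|_i$ holds if and only if $\Gamma$ is chord-arc, and it suffices to test polynomials;
\item $\|u\|_i+\|u\|_e\le C_p\|u\|_{B_p(\Gamma)}$ holds on every curve;
\item $\|u\|_{B_p(\Gamma)}\lesssim\|u\|_i+\|u\|_e$ holds if and only if $\Gamma$ is Ahlfors-regular.
\end{enumerate}
For $p=2$ we obtain the sharp inequality $\|u\|_i^2+\|u\|_e^2\le2\|u\|_{B_2(\Gamma)}^2$. Equality for a single nonconstant $u\in B_2(\Gamma)$ forces $\Gamma$ to be a circle.
\end{abstract}

\section{Introduction and results}

This paper is about what remains of the Douglas formula when the circle is replaced by an arbitrary rectifiable curve.

Let $\Gamma\subset\C$ be a positively oriented rectifiable Jordan curve, with interior $\Omega_i$ and exterior $\Omega_e\ni\infty$, and let $1<p<\infty$. For measurable $u:\Gamma\to\C$, put
\[
\|u\|_{B_p(\Gamma)}^p=\frac1{4\pi^2}\iint_{\Gamma\times\Gamma}\frac{|u(z)-u(\zeta)|^p}{|z-\zeta|^2}\,|dz|\,|d\zeta|.
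\]
The critical Besov space $B_p(\Gamma)$ is defined by the finiteness of this integral. Since $\Gamma$ is bounded, $B_p(\Gamma)\subset L^p(\Gamma)$.

Write $\D$, $\D_e$ and $\T$ for the unit disk, its exterior and the unit circle. Let $\varphi:\D\to\Omega_i$ and $\psi:\D_e\to\Omega_e$ be conformal, with $\psi(\infty)=\infty$. The harmonic extension $U_i$ of $u$ to $\Omega_i$ is the function for which $U_i\circ\varphi$ is the Poisson integral of $u\circ\varphi$. The interior $p$-Dirichlet energy of $u$ is
\[
\|u\|_i^p=\frac1{2\pi}\iint_{\Omega_i}|\nabla U_i|^p\lambda_{\Omega_i}^{2-p}\,dA
=\frac1{2\pi}\iint_{\D}|\nabla(U_i\circ\varphi)|^p(1-|z|^2)^{p-2}\,dA .
\]
Here $\lambda_{\Omega_i}$ is the hyperbolic density and $|\nabla U|^2=|U_x|^2+|U_y|^2$. We set $\|u\|_i=\infty$ if $u\circ\varphi\notin L^1(\T)$. The extension $U_e$ and the seminorm $\|u\|_e$ are defined in the same way on $\Omega_e$. We denote by $E$ the set of restrictions to $\Gamma$ of functions in $C^1(\C)$.

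When $p=2$ and $\Gamma$ is a circle, the Douglas formula \cite{dou} says that
\begin{equation}\label{douglas}
\|u\|_i=\|u\|_e=\|u\|_{B_2(\Gamma)}.
\end{equation}
For other curves, two geometric conditions come into play. The curve is \emph{$K$-chord-arc} if any two points $z_1,z_2\in\Gamma$ bound a subarc of length at most $K|z_1-z_2|$. It is \emph{Ahlfors-regular} if, for some $M$, $\length(\Gamma\cap B(z,r))\le Mr$ for all disks $B(z,r)$. Chord-arc curves are the Ahlfors-regular quasicircles. On them the three seminorms are equivalent \cite{LS,LSY}, so that, for some $C$,
\begin{itemize}
\item[(a)] $\|u\|_{B_p(\Gamma)}\le C\|u\|_i$ and $\|u\|_{B_p(\Gamma)}\le C\|u\|_e$;
\item[(b)] $\|u\|_i\le C\|u\|_{B_p(\Gamma)}$ and $\|u\|_e\le C\|u\|_{B_p(\Gamma)}$.
\end{itemize}

The converse problem was studied by Wei and Zinsmeister, first for $p=2$ \cite{WZ1} and then for all $p$ \cite{WZ2}. They proved that a rectifiable \emph{quasicircle} satisfying (a) is chord-arc, and they exhibited \emph{one} rectifiable quasicircle that satisfies (b) without being chord-arc. In \cite{WZ3} they extended both statements, again for quasicircles, to the scale $B^s_{p,p}$. Liu, Shen and Yang \cite{LSY} proved for all $p>1$ that the equivalence of the three seminorms characterizes chord-arc curves. There the quasicircle property is deduced from the equivalence of $\|\cdot\|_i$ and $\|\cdot\|_e$, which is part of the hypothesis.

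Our main result decides each of the inequalities separately, on all rectifiable curves.

\begin{theorem}[Main Theorem]\label{main}
Let $\Gamma$ be any rectifiable Jordan curve and let $1<p<\infty$.
\begin{itemize}
\item[{\rm(1)}] Each of the two inequalities in {\rm(a)} is, by itself, equivalent to the chord-arc condition. More precisely, suppose that $\|q\|_{B_p(\Gamma)}\le C\|q\|_i$ for every polynomial $q(z)$, or that $\|q\|_{B_p(\Gamma)}\le C\|q\|_e$ for every polynomial $q$ in $1/(z-w_0)$, where $w_0\in\Omega_i$ is fixed. Then $\Gamma$ is $K$-chord-arc with
\[
K=4\exp\Bigl(\frac{\pi^2C^p}{p-1}\Bigr).
\]
\item[{\rm(2)}] Both inequalities in {\rm(b)} hold for all measurable $u$, with a constant that depends only on $p$.
\item[{\rm(3)}] If, for some $C$, the inequality
\begin{equation}\label{sum}
\|u\|_{B_p(\Gamma)}\le C\bigl(\|u\|_i+\|u\|_e\bigr)
\end{equation}
holds on $E$, then $\Gamma$ is Ahlfors-regular. Conversely, on an Ahlfors-regular curve it holds, for some $C$, for all measurable $u$.
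\end{itemize}
\end{theorem}

Thus $B_p(\Gamma)$ always embeds in the intersection of the two trace spaces, and the embedding is an isomorphism exactly when $\Gamma$ is Ahlfors-regular. A cardioid satisfies \eqref{sum}, but neither inequality in (a).

Since the constant in part (2) does not depend on the curve, one may ask for its optimal form. For $p=2$ the answer is that the Douglas formula is the equality case of an inequality valid on every curve.

\begin{theorem}\label{sharp}
Let $p=2$. For every rectifiable Jordan curve $\Gamma$ and every $u\in B_2(\Gamma)$,
\begin{equation}\label{sharpineq}
\|u\|_i^2+\|u\|_e^2\le2\,\|u\|_{B_2(\Gamma)}^2 .
\end{equation}
Equality holds if and only if $u$ is constant a.e.\ or $\Gamma$ is a circle.
\end{theorem}

For $u(z)=z$, \eqref{sharpineq} is the classical inequality $2\pi\operatorname{cap}(\Gamma)\le\length(\Gamma)$ for the logarithmic capacity. The constant $2$ persists for $p<2$ if the energies are measured by the equivalent Besov seminorms on the circle.

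\begin{corollary}\label{cor}
For $1<p\le2$, every rectifiable Jordan curve $\Gamma$ and every $u\in B_p(\Gamma)$,
\begin{equation}\label{pull}
\|u\circ\varphi\|_{B_p(\T)}^p+\|u\circ\psi\|_{B_p(\T)}^p\le2\,\|u\|_{B_p(\Gamma)}^p ,
\end{equation}
with the same cases of equality as in Theorem~\ref{sharp}.
\end{corollary}

\begin{remark}
Inequality \eqref{pull} fails for large $p$; see Remark~\ref{largep}. We do not determine its best constant for $p>2$, nor the best constant in either inequality of (b) taken alone. The value of $K$ in part (1) is not claimed to be optimal.
\end{remark}

Section~\ref{sec:prelim} lists the classical results that we need. The three parts of Theorem~\ref{main} are proved in Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:three}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{sharp}, and Section~\ref{sec:smallp} that of Corollary~\ref{cor}.

\section{Conformal maps, traces and regular curves}\label{sec:prelim}

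We write $L=\length(\Gamma)$, $D=\diam(\Gamma)$ and $\delta(w)=\dist(w,\Gamma)$. Note that $L\ge2D$. The notation $A\lesssim B$ means that $A\le CB$ with $C$ independent of the function considered, and $A\simeq B$ means $A\lesssim B\lesssim A$.

The maps $\varphi$ and $\psi$ extend to homeomorphisms of the closures. The functions $\varphi'(z)$ and $\psi'(1/z)$ belong to the Hardy space $H^1$, the boundary maps are absolutely continuous, and null sets of $\T$ correspond to null sets of $\Gamma$. At almost every point of $\Gamma$ there is a tangent and both maps preserve angles. See \cite[Chapters~3 and~10]{dur} and \cite[Chapters~3 and~6]{pom}.

A M\"obius transformation whose pole is not on $\Gamma$ preserves the Besov seminorm. It preserves $\|\cdot\|_i$ and $\|\cdot\|_e$ if the pole is in $\Omega_e$, and exchanges them if the pole is in $\Omega_i$.

We use the following three theorems. The first is the trace theorem on the disk, which is the periodic form of Uspenskii's theorem; see \cite{MR}.

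\begin{theorem}\label{trace}
If $W\in C^1(\D)$ has radial limits $v$ almost everywhere, then
\[
\|v\|_{B_p(\T)}^p\lesssim\iint_\D|\nabla W|^p(1-|z|^2)^{p-2}\,dA .
\]
If $W$ is the Poisson integral of $v\in L^1(\T)$, the two sides are comparable. The constants depend only on $p$.
\end{theorem}

In particular, $\|u\|_i\simeq\|u\circ\varphi\|_{B_p(\T)}$ and $\|u\|_e\simeq\|u\circ\psi\|_{B_p(\T)}$.

\begin{theorem}[Hardy--Littlewood; {\cite[Theorem~5.11]{dur}}]\label{HL}
For $1<p<\infty$ and $h\in H^1$,
\[
\iint_\D|h|^p(1-|z|^2)^{p-2}\,dA\le C_p\|h\|_{H^1}^p .
\]
\end{theorem}

\begin{theorem}[Meyer; see {\cite[Theorem~2]{WZ2}}]\label{meyer}
The curve $\Gamma$ is Ahlfors-regular if and only if there is a constant $C$ such that
$\int_\Gamma|z-w|^{-2}|dz|\le C/\delta(w)$ for all $w\in\C\setminus\Gamma$.
\end{theorem}

Koebe's theorem gives $\frac14\le\lambda_{\Omega_i}\delta\le1$. In the exterior we have
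\begin{equation}\label{koebe}
\tfrac1{24}\le\lambda_{\Omega_e}(w)\,\delta(w)\le1\qquad\text{if }\delta(w)\le2D .
\end{equation}
The upper bound is the Schwarz lemma. For the lower bound, take $\xi,\eta\in\Gamma$ with $|w-\xi|=\delta(w)$ and $|\xi-\eta|\ge D/2$. Koebe's theorem, applied to the image of $\Omega_e$ under $z\mapsto1/(z-\eta)$, gives $\lambda_{\Omega_e}(w)\ge|\xi-\eta|/(4|w-\xi||w-\eta|)$, and $|w-\eta|\le3D$.

\section{Part (1) of Theorem \ref{main}}\label{sec:one}

The test functions will be the Riemann maps of $\Omega_i$ onto $\D$. They need not belong to $E$, so we first approximate them by polynomials. As $\Omega_i$ may fail to be a Smirnov domain, we have to remove the inner factor of $\varphi'$. This is done by an argument with fractional powers due to H.~S.~Shapiro \cite{sha}.

\begin{lemma}\label{poly}
Let $f:\Omega_i\to\D$ be conformal. There are polynomials $q_n$ such that $\|q_n-f\|_i\to0$ and $q_n\to f$ a.e.\ on $\Gamma$.
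\end{lemma}

\begin{proof}
We may take $\varphi=f^{-1}$. Let $\mathcal A$ be the Bergman space of holomorphic functions in $L^p(\D,(1-|z|^2)^{p-2}dA)$. Polynomials are dense in $\mathcal A$, and $\varphi'\in\mathcal A$ by Theorem~\ref{HL}. Let $Y$ be the closure in $\mathcal A$ of the functions $(q\circ\varphi)\varphi'$, where $q$ is a polynomial. We claim that $1\in Y$.

By Walsh's theorem, a function continuous on $\overline{\Omega_i}$ and holomorphic in $\Omega_i$ is a uniform limit of polynomials. Hence $h\varphi'\in Y$ for $h$ in the disk algebra. Dilating $h$ and using dominated convergence, we get the same for $h\in H^\infty$. So $Y$ is the closure of $H^\infty\varphi'$, and it is stable under multiplication by $H^\infty$.

Factor $\varphi'=SO$, where $S$ is inner and zero-free, and $O\in H^1$ is outer with $O(0)>0$. Let $h_n$ be the outer function with boundary modulus $\min(n,1/|O|)$ and $h_n(0)>0$. Then $|h_nO|\le1$ and $h_nO\to1$ pointwise in $\D$. Thus $h_n\varphi'\to S$ in $\mathcal A$, and $S\in Y$.

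The distortion theorem gives $|\varphi'(z)|\gtrsim1-|z|$, while $|O(z)|\lesssim(1-|z|)^{-1}$. Therefore $|S(z)|\gtrsim(1-|z|)^2$. If $m$ is an integer with $2p/m<p-1$, it follows that $S^{-1/m}\in\mathcal A$. Choose polynomials $r_n\to S^{-1/m}$ in $\mathcal A$. If $S^{k/m}\in Y$ for some $1\le k\le m$, then $r_nS^{k/m}\in Y$, and these functions converge to $S^{(k-1)/m}$ because $|S|\le1$. Descending from $k=m$, we reach $1\in Y$.

Taking primitives, we find polynomials $q_n$ with $q_n(\varphi(0))=0$ and $(q_n\circ\varphi)'\to1$ in $\mathcal A$. This says that $\|q_n-f\|_i\to0$. The functions $q_n\circ\varphi(t)-t$ have mean zero on $\T$ and tend to $0$ in $B_p(\T)$, by Theorem~\ref{trace}. Hence they tend to $0$ in $L^p(\T)$, and a subsequence does so almost everywhere.
\end{proof}

We already know that chord-arc curves satisfy (a). The converse is proved in two steps.

\medskip
\textbf{Step 1: a uniform bound for Riemann maps.}

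Assume the interior inequality for polynomials. By Lemma~\ref{poly} and Fatou's lemma, every conformal map $f:\Omega_i\to\D$ satisfies
\begin{equation}\label{riemann}
\|f\|_{B_p(\Gamma)}^p\le C^p\|f\|_i^p
=C^p\,\frac{2^{p/2}}{2\pi}\iint_\D(1-|z|^2)^{p-2}dA=\frac{2^{p/2}C^p}{2(p-1)} .
\end{equation}
Under the exterior hypothesis, we apply this to the image of $\Gamma$ under $1/(z-w_0)$. By M\"obius invariance, the same bound for $\|f\|_{B_p(\Gamma)}$ then holds for every conformal map $f:\Omega_e\to\D$. The next step is identical in the two cases.

\medskip
\textbf{Step 2: the choice of the Riemann map.}

Fix distinct $z_1,z_2\in\Gamma$. Let $\varepsilon=|z_1-z_2|$, and let $\sigma$ be the length of the shorter subarc between them. Let $a$ and $b$ be the arclength midpoints of the two subarcs. The hyperbolic geodesic from $z_1$ to $z_2$ crosses the one from $a$ to $b$. Choose $f$ so that it vanishes at the crossing point. Then
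\[
f(z_2)=-f(z_1),\qquad f(b)=-f(a).
\]
These four points cut $\T$ into two pairs of antipodal arcs, and the arcs of one pair have length at most $\pi/2$. After exchanging $a$ and $b$ if necessary, this pair is the image of an arc $\alpha$ from $z_1$ to $a$ and an arc $\beta$ from $z_2$ to $b$. Consequently,
\[
|f(z)-f(\zeta)|\ge\sqrt2\qquad(z\in\alpha,\ \zeta\in\beta).
\]
Both $\alpha$ and $\beta$ have length at least $\sigma/2$. Parametrize them by arclength, starting from $z_1$ and $z_2$. Then $|\alpha(s)-\beta(t)|\le\varepsilon+s+t$. Integration over $\alpha\times\beta$ and $\beta\times\alpha$ gives
\begin{align*}
4\pi^2\|f\|_{B_p(\Gamma)}^p
&\ge2^{1+p/2}\int_0^{\sigma/2}\!\!\int_0^{\sigma/2}\frac{ds\,dt}{(\varepsilon+s+t)^2}\\
&=2^{1+p/2}\log\frac{(\varepsilon+\sigma/2)^2}{\varepsilon(\varepsilon+\sigma)}
\ge2^{1+p/2}\log\frac{\sigma}{4\varepsilon}.
\end{align*}
With \eqref{riemann}, this yields $\log(\sigma/4\varepsilon)\le\pi^2C^p/(p-1)$, and part (1) is proved.

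\section{Part (2) of Theorem \ref{main}}\label{sec:two}

By M\"obius invariance, it is enough to estimate $\|u\|_i$. Let $u\in B_p(\Gamma)$. We use an extension of Whitney type. The point is that it requires only a \emph{lower} bound for the length of $\Gamma$ in disks, and every curve has such a bound. For $w\in\Omega_i$, put
\[
\rho(w)=\int_\Gamma\frac{|dz|}{|z-w|^4},\qquad
d\nu_w(z)=\frac{|dz|}{\rho(w)|z-w|^4},\qquad
V(w)=\int_\Gamma u\,d\nu_w .
\]
An arc of length $\delta(w)$ issuing from a point of $\Gamma$ nearest to $w$ stays within distance $2\delta(w)$ of $w$. Hence
\begin{equation}\label{rho}
\rho(w)\ge\frac1{16\,\delta(w)^3}.
\end{equation}

\begin{lemma}\label{energyV}
We have $\iint_{\Omega_i}|\nabla V|^p\delta^{p-2}dA\le C_p\|u\|_{B_p(\Gamma)}^p$.
\end{lemma}

\begin{proof}
The function $V$ is smooth, and
\[
\nabla V(w)=\int_\Gamma\bigl(u(z)-V(w)\bigr)\,\nabla_w\log|z-w|^{-4}\,d\nu_w(z).
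\]
Since $\nu_w$ is a probability measure, Jensen's inequality gives
\[
|\nabla V(w)|^p\le\frac{4^p}{\delta(w)^p}\iint|u(z)-u(\zeta)|^p\,d\nu_w(z)\,d\nu_w(\zeta).
\]
By \eqref{rho}, it follows that
\[
|\nabla V(w)|^p\delta(w)^{p-2}\le4^{p+4}\iint_{\Gamma\times\Gamma}|u(z)-u(\zeta)|^p\frac{\delta(w)^4}{|z-w|^4|\zeta-w|^4}\,|dz|\,|d\zeta| .
\]
As $\delta(w)\le\min(|z-w|,|\zeta-w|)$, the last fraction is at most
\[
\max(|z-w|,|\zeta-w|)^{-4}\le\Bigl(\bigl|w-\tfrac{z+\zeta}2\bigr|^2+\tfrac14|z-\zeta|^2\Bigr)^{-2}.
\]
The integral of the right side over $w\in\C$ is $4\pi|z-\zeta|^{-2}$. The lemma follows from Fubini's theorem.
\end{proof}

\begin{lemma}\label{limitV}
The function $V\circ\varphi$ has radial limits $u\circ\varphi$ almost everywhere.
\end{lemma}

\begin{proof}
For almost every $t\in\T$, the point $\xi=\varphi(t)$ has two properties. First, $\varphi'(rt)$ has a finite nonzero limit as $r\to1$. By Koebe's theorem, $w=\varphi(rt)$ then satisfies $|w-\xi|\simeq1-r\simeq\delta(w)$, with constants depending on $t$. Second, the function
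\[
\eta(s)=\frac1s\int_{\Gamma\cap B(\xi,s)}|u(z)-u(\xi)|\,|dz|
\]
is bounded and tends to $0$ as $s\to0$. This follows from the differentiation theorem for Radon measures and the fact that $\Gamma$ has finite upper length density almost everywhere \cite[Chapters~2 and~6]{mat}.

For such $t$ and all $z\in\Gamma$ we have $|z-w|\gtrsim\delta(w)+|z-\xi|$. Using \eqref{rho}, we obtain
\[
|V(w)-u(\xi)|\lesssim\delta(w)^3\int_\Gamma\frac{|u(z)-u(\xi)|}{(\delta(w)+|z-\xi|)^4}\,|dz|
\lesssim\sum_{k\ge0}8^{-k}\eta\bigl(2^k\delta(w)\bigr),
\]
which tends to $0$ as $r\to1$.
\end{proof}

We now apply Theorem~\ref{trace} to $W=V\circ\varphi$. Koebe's theorem and the two lemmas give
\[
\|u\|_i^p\simeq\|u\circ\varphi\|_{B_p(\T)}^p\lesssim\iint_{\Omega_i}|\nabla V|^p\delta^{p-2}dA\lesssim\|u\|_{B_p(\Gamma)}^p .
\]
All these constants depend only on $p$, so part (2) is proved.

\section{Part (3) of Theorem \ref{main}}\label{sec:three}

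\subsection*{Necessity of Ahlfors regularity}

As in \cite{WZ1,WZ2,LSY}, we test with $1/(z-w)$ and use Meyer's criterion. The two lower bounds in the next proof come from \cite{LSY} and \cite{WZ2}. The additional point is to bound the energies on both sides at once.

\begin{lemma}\label{LD}
If \eqref{sum} holds for $u(z)=z$, then $L\le C'D$, where $C'$ depends only on $p$ and $C$.
\end{lemma}

\begin{proof}
Write $\psi(1/z)=c/z+g(z)$, with $g$ holomorphic in $\D$. Here $|c|=\operatorname{cap}(\Gamma)\le D$. The two harmonic extensions of $u$, transferred to $\D$, are $\varphi(z)$ and $c\bar z+g(z)$.

Let $1<p<2$. We have $\int_\T|\varphi'|=L$ and $\int_\T|g'|\le L+2\pi|c|\lesssim L$. So Theorem~\ref{HL} gives $\|u\|_i+\|u\|_e\lesssim L$. On the other hand,
\[
4\pi^2\|u\|_{B_p(\Gamma)}^p=\iint_{\Gamma\times\Gamma}|z-\zeta|^{p-2}|dz|\,|d\zeta|\ge L^2D^{p-2}.
\]
Hence $(L/D)^{2-p}\lesssim C^p$.

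Let $p\ge2$. We have $\iint_\D|\varphi'|^2dA\le\pi D^2$, and the area theorem gives $\iint_\D|g'|^2dA\le\pi|c|^2\le\pi D^2$. By the mean value property, $(1-|z|)(|\varphi'|+|g'|)\lesssim D$. Together these estimates give $\|u\|_i+\|u\|_e\lesssim D$. For each $z\in\Gamma$, the curve crosses the annulus $D/4\le|\zeta-z|\le D/2$. Hence $4\pi^2\|u\|_{B_p(\Gamma)}^p\ge L(D/4)^{p-1}$, and $L/D\lesssim C^p$.
\end{proof}

Suppose that \eqref{sum} holds on $E$, and let $w\in\C\setminus\Gamma$. Let $\Gamma_w$ be the image of $\Gamma$ under $1/(z-w)$, a function that belongs to $E$. By M\"obius invariance, Lemma~\ref{LD} applies to $\Gamma_w$ with the same constant $C$. Therefore
\[
\int_\Gamma\frac{|dz|}{|z-w|^2}=\length(\Gamma_w)\le C'\diam(\Gamma_w)\le\frac{2C'}{\delta(w)},
\]
and $\Gamma$ is Ahlfors-regular by Theorem~\ref{meyer}.

\subsection*{Sufficiency of Ahlfors regularity}

Assume now that $\Gamma$ is Ahlfors-regular with constant $M$. Implicit constants may depend on $M$ and $p$. We glue the two harmonic extensions and prove a weighted trace estimate, of the kind familiar from \cite{JW}.

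Summation over dyadic annuli gives
\begin{equation}\label{tail}
\int_{\Gamma\setminus B(x,s)}\frac{|dz|}{|z-x|^{3/2}}\lesssim s^{-1/2}\qquad(x\in\C,\ s>0).
\end{equation}
Next, let $z\in\Gamma$ and $0<s\le r\le2D$. Take a maximal $s$-separated subset of $\Gamma\cap B(z,2r)$. The disks of radius $s/2$ about its points are disjoint and lie in $B(z,3r)$, and each contains length at least $s/2$ of $\Gamma$. So there are at most $6Mr/s$ such points. The disks of radius $2s$ about them cover $B(z,r)\cap\{\delta<s\}$, whose area is thus $\lesssim sr$. Summing first over dyadic values of $\delta$, and then over dyadic annuli, we find that for each fixed $t<1$,
\begin{equation}\label{tube}
\iint_{B(z,r)}\delta^{-t}dA\lesssim r^{2-t},\qquad
\iint_{B(z,r)}\frac{\delta(w)^{-t}}{|w-z|}\,dA(w)\lesssim r^{1-t}.
\end{equation}

It suffices to treat real $u$ with $\|u\|_i+\|u\|_e<\infty$. Let $V$ equal $U_i$ in $\Omega_i$, $U_e$ in $\Omega_e$, and $u$ on $\Gamma$. Put $G=|\nabla V|$ off $\Gamma$. By Koebe's theorem and \eqref{koebe},
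\begin{equation}\label{G}
\iint_{\{\delta<2D\}}G^p\delta^{p-2}dA\lesssim\|u\|_i^p+\|u\|_e^p .
\end{equation}
H\"older's inequality and \eqref{tube}, with $t=(p-2)/(p-1)$, show that $G$ is locally integrable in $\C$. Set
\[
I(z,r)=\iint_{B(z,r)}\frac{G(w)}{|w-z|}\,dA(w).
\]

\begin{lemma}\label{glue}
For almost all $z,\zeta\in\Gamma$,
\[
|u(z)-u(\zeta)|\lesssim I(z,2|z-\zeta|)+I(\zeta,2|z-\zeta|).
\]
\end{lemma}

\begin{proof}
Call $z\in\Gamma$ \emph{good} if $\Gamma$ has a tangent at $z$ and $V(w)\to u(z)$ as $w\to z$ in every closed double cone that meets the tangent line only at $z$. By Fatou's theorem and the preservation of angles, almost every point is good.

Let $\gamma$ be the arclength parametrization. The Lipschitz function $\operatorname{Im}\gamma$ takes almost every value finitely often, and it maps null sets and its own critical set to null sets. Thus almost every horizontal line meets $\Gamma$ at finitely many points, all of them good and with nonhorizontal tangent. On almost every such line $G$ is locally integrable, so $V$ is locally absolutely continuous on it. The same holds for vertical lines.

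It follows that $V_n=\max(-n,\min(V,n))$ belongs to $W^{1,1}_{\rm loc}(\C)$, with $|\nabla V_n|\le G$. Since $V_n$ is bounded, every good point is a Lebesgue point of $V_n$. At a Lebesgue point $z$ in a disk $B$, we have the potential estimate
\[
\Bigl|V_n(z)-\frac1{|B|}\iint_BV_n\,dA\Bigr|\lesssim\iint_B\frac{G(w)}{|w-z|}\,dA(w).
\]
Indeed, this holds almost everywhere in $B$ by \cite[Lemma~7.16]{GT}, and one averages it over small disks centered at $z$. We apply the estimate at two good points $z$ and $\zeta$, with $B=B(\frac{z+\zeta}2,|z-\zeta|)$, and let $n\to\infty$.
\end{proof}

Use H\"older's inequality for the measure $dA(w)/|w-z|$, and \eqref{tube} with $t=(p-\frac32)/(p-1)$. Since $(1-t)(p-1)=\frac12$, we get
\[
I(z,r)^p\lesssim r^{1/2}\iint_{B(z,r)}\frac{G(w)^p\delta(w)^{p-3/2}}{|w-z|}\,dA(w)\qquad(r\le2D).
\]
Lemma~\ref{glue}, Fubini's theorem and two applications of \eqref{tail} now give
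\begin{align*}
\|u\|_{B_p(\Gamma)}^p
&\lesssim\iint_{\{\delta<2D\}}G^p\delta^{p-3/2}\int_\Gamma\frac1{|w-z|}\int_{\Gamma\setminus B(z,|w-z|/2)}\frac{|d\zeta|}{|z-\zeta|^{3/2}}\,|dz|\,dA(w)\\
&\lesssim\iint_{\{\delta<2D\}}G^p\delta^{p-3/2}\int_\Gamma\frac{|dz|}{|w-z|^{3/2}}\,dA(w)
\lesssim\iint_{\{\delta<2D\}}G^p\delta^{p-2}\,dA .
\end{align*}
In view of \eqref{G}, this is \eqref{sum}. The proof of Theorem~\ref{main} is complete.

\section{The sharp inequality: case \texorpdfstring{$p=2$}{p=2}}\label{sec:sharp}

For $u\in B_2(\Gamma)$, define an operator on $L^2(\Gamma)$ by
\[
X_ug(z)=\frac1{2\pi i}\int_\Gamma\frac{u(\zeta)-u(z)}{\zeta-z}\,g(\zeta)\,d\zeta .
\]
Its Hilbert--Schmidt norm is exactly
\begin{equation}\label{HS}
\|X_u\|_{\HS}=\|u\|_{B_2(\Gamma)} .
\end{equation}
Formally, $X_u$ is the commutator of the Cauchy integral with multiplication by $u$. The Cauchy integral may be unbounded on $L^2(\Gamma)$, and we shall not use it. We show that the interior and exterior Hankel operators of $u$ are compressions of two orthogonal parts of $X_u$. The comparison of the Cauchy integral with the Szeg\H o projection goes back to Kerzman and Stein \cite{KS}. Barrett and Edholm \cite{BE} have used the two Szeg\H o projections together to obtain other M\"obius invariant inequalities and rigidity theorems.

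We begin with a density lemma. Some care is needed because arclength need not be a doubling measure.

\begin{lemma}\label{dense}
For every real $u\in B_2(\Gamma)$ there are real $u_n\in C_c^\infty(\C)$ such that $\|u_n-u\|_{B_2(\Gamma)}\to0$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<L$ and $z\in\C$, let
\[
k(z)=e^{-\sqrt{1+|z|^2/\varepsilon^2}},\qquad
R(z)=\int_\Gamma k(z-a)\,|da|,\qquad
d\mu_z(a)=\frac{k(z-a)}{R(z)}\,|da|,
\]
and put $u_\varepsilon(z)=\int u\,d\mu_z$. This function is smooth on $\C$. If $z$ lies in a square $\Delta$ of side $\varepsilon$, then $R(z)\gtrsim\length(\Gamma\cap\Delta)$, so that $\int_{\Gamma\cap\Delta}|dz|/R(z)\lesssim1$. Summing over a grid of such squares, we get
\begin{equation}\label{schur}
m(a):=\int_\Gamma\Bigl(1+\frac{|z-a|}\varepsilon\Bigr)^2\frac{k(z-a)}{R(z)}\,|dz|\lesssim1,
\end{equation}
with an absolute constant. By Jensen's inequality, $\|u_\varepsilon\|_{L^2(\Gamma)}\lesssim\|u\|_{L^2(\Gamma)}$. Since $R\gtrsim\varepsilon$ on $\Gamma$, we have $v_\varepsilon\to v$ uniformly on $\Gamma$ for continuous $v$. Hence $u_\varepsilon\to u$ in $L^2(\Gamma)$.

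Put $t=|z-\zeta|/\varepsilon$. As $\log k$ is $\varepsilon^{-1}$-Lipschitz, $e^{-2t}\le d\mu_\zeta/d\mu_z\le e^{2t}$. For $t\le1$, the identity
\[
u_\varepsilon(z)-u_\varepsilon(\zeta)=\int\bigl(u-u_\varepsilon(\zeta)\bigr)\,(d\mu_z-d\mu_\zeta)
\]
therefore gives
\[
|u_\varepsilon(z)-u_\varepsilon(\zeta)|\lesssim\min(1,t)\iint|u(a)-u(b)|\,d\mu_z(a)\,d\mu_\zeta(b).
\]
For $t\ge1$ this bound is immediate. Thus
\[
\frac{|u_\varepsilon(z)-u_\varepsilon(\zeta)|^2}{|z-\zeta|^2}\lesssim\iint\frac{|u(a)-u(b)|^2}{(\varepsilon+|z-\zeta|)^2}\,d\mu_z(a)\,d\mu_\zeta(b).
\]
Now $|a-b|\le(\varepsilon+|z-\zeta|)(1+|z-a|/\varepsilon)(1+|\zeta-b|/\varepsilon)$. Integrating in $z$ and $\zeta$ and using \eqref{schur}, we obtain
\[
\|u_\varepsilon\|_{B_2(\Gamma)}^2\lesssim\iint_{\Gamma\times\Gamma}\frac{|u(a)-u(b)|^2}{|a-b|^2}\,m(a)m(b)\,|da|\,|db|\lesssim\|u\|_{B_2(\Gamma)}^2 .
\]
So $u_\varepsilon\to u$ weakly in the Hilbert space with squared norm $\|\cdot\|_{L^2(\Gamma)}^2+\|\cdot\|_{B_2(\Gamma)}^2$. By Mazur's lemma, suitable convex combinations converge in norm. It remains to multiply them by a cutoff equal to $1$ near $\Gamma$.
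\end{proof}

Define two orthonormal bases $(e_n)_{n\in\mathbb Z}$ and $(f_n)_{n\in\mathbb Z}$ of $L^2(\Gamma)$ by
\[
e_n(\varphi(t))\sqrt{\varphi'(t)}=f_n(\psi(t))\sqrt{\psi'(t)}=\frac{t^n}{\sqrt{2\pi}},\qquad t\in\T .
\]
Let $H_i$ be the closed span of the $e_n$ with $n\ge0$, and $H_e$ that of the $f_n$ with $n\le-1$. These $e_n$ extend holomorphically to $\Omega_i$. These $f_n$ extend holomorphically to $\Omega_e$ and vanish at $\infty$. Let $P$ and $Q$ be the orthogonal projections onto $H_i$ and $H_e$, and put $P'=I-P$ and $Q'=I-Q$.

For bounded $u$, a change of variables expresses the following integrals as Fourier coefficients:
\begin{equation}\label{fourier}
\int_\Gamma ue_me_n\,dz=i\,\widehat{u\circ\varphi}(-m-n-1),\qquad
\int_\Gamma uf_mf_n\,dz=i\,\widehat{u\circ\psi}(-m-n-1).
\end{equation}
Let $\tau=dz/|dz|$ be the unit tangent. Taking $u=1$ in \eqref{fourier}, we see that $\overline{e_n\tau}=-ie_{-1-n}$ and $\overline{f_n\tau}=-if_{-1-n}$. Hence
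\begin{equation}\label{perp}
H_i^\perp=\{\overline{h\tau}:h\in H_i\},\qquad H_e^\perp=\{\overline{h\tau}:h\in H_e\}.
\end{equation}
Finally, we set
\[
N_i=H_i\cap H_e^\perp,\qquad N_e=H_e\cap H_i^\perp .
\]

\begin{lemma}\label{blocks}
Let $u\in B_2(\Gamma)$ be real and let $X=X_u$. Then
\begin{gather}
Q'XP=0,\qquad P'XQ=0,\label{zero}\\
\|P'XP\|_{\HS}^2=\tfrac12\|u\|_i^2,\qquad\|Q'XQ\|_{\HS}^2=\tfrac12\|u\|_e^2,\label{hankel}\\
\langle Xg,h\rangle=-\langle g,Xh\rangle\qquad(g\in N_i,\ h\in N_e).\label{skew}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{HS} and part (2) of Theorem~\ref{main}, all these statements pass to limits in $B_2(\Gamma)$. By Lemma~\ref{dense}, we may therefore assume that $u\in C_c^\infty(\C)$. Consider the symmetric bilinear form
\[
\Phi(g,h)=\langle Xg,\overline{h\tau}\rangle=\frac1{2\pi i}\int_\Gamma\int_\Gamma\frac{u(\zeta)-u(z)}{\zeta-z}\,g(\zeta)h(z)\,d\zeta\,dz .
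\]
We claim that
\begin{equation}\label{Phi}
\Phi(g,h)=
\begin{cases}
-\int_\Gamma ugh\,dz,&g,h\in H_i,\\
\phantom{-}\int_\Gamma ugh\,dz,&g,h\in H_e,\\
\phantom{-}0,&g\in H_e,\ h\in H_i .
\end{cases}
\end{equation}
By continuity, it suffices to take for $g$ and $h$ elements of the bases that span $H_i$ and $H_e$.

We replace each copy of $\Gamma$ by a level curve $\varphi(r\T)$ or $\psi(r\T)$, on the side where the corresponding function is holomorphic. We choose the curve $\gamma_1$ that carries $z$ strictly inside the curve $\gamma_2$ that carries $\zeta$. The difference quotient of $u$ is bounded, and continuous off the diagonal. In the variable $t\in\T$, the densities of $g\,d\zeta$ and $h\,dz$ converge in $L^1(\T)$ as the radii tend to $1$, because $\sqrt{\varphi'(z)}$ and $\sqrt{\psi'(1/z)}$ belong to $H^2$. Thus $\Phi(g,h)$ is the limit of
\[
\int_{\gamma_2}u(\zeta)g(\zeta)\Bigl(\frac1{2\pi i}\int_{\gamma_1}\frac{h(z)\,dz}{\zeta-z}\Bigr)d\zeta
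-\int_{\gamma_1}u(z)h(z)\Bigl(\frac1{2\pi i}\int_{\gamma_2}\frac{g(\zeta)\,d\zeta}{\zeta-z}\Bigr)dz .
\]
By Cauchy's formula, the first bracket is $0$ if $h\in H_i$, and $h(\zeta)$ if $h\in H_e$. The second is $g(z)$ if $g\in H_i$, and $0$ if $g\in H_e$. Letting the radii tend to $1$ proves \eqref{Phi}.

In view of \eqref{perp} and the symmetry of $\Phi$, the claim gives \eqref{zero}, together with
\begin{equation}\label{compress}
P'XP=-P'uP,\qquad Q'XQ=Q'uQ .
\end{equation}
Put $v=u\circ\varphi$. Since $v$ is real, \eqref{fourier} gives
\[
\|P'uP\|_{\HS}^2=\sum_{m,n\ge0}|\hat v(-m-n-1)|^2=\frac12\sum_{k\in\mathbb Z}|k|\,|\hat v(k)|^2=\frac12\|u\|_i^2 .
\]
The computation for $Q'uQ$ is the same, and \eqref{hankel} follows. For $g\in N_i$ and $h\in N_e$, \eqref{compress} gives $\langle Xg,h\rangle=-\langle ug,h\rangle$ and $\langle g,Xh\rangle=\langle g,uh\rangle$. As $u$ is real, this is \eqref{skew}.
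\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Each squared seminorm of $u$ is the sum of those of its real and imaginary parts. So we may assume that $u$ is real, both for the inequality and for the case of equality. Write $X=X_u$.

\medskip
\textbf{Step 1: the inequality.}

By \eqref{zero}, $Q'XQ=Q'X(P+P')Q=Q'(XP')Q$. Orthogonal projections do not increase the Hilbert--Schmidt norm, so
\begin{equation}\label{key}
\|X\|_{\HS}^2=\|XP\|_{\HS}^2+\|XP'\|_{\HS}^2\ge\|P'XP\|_{\HS}^2+\|Q'XQ\|_{\HS}^2 .
\end{equation}
By \eqref{HS} and \eqref{hankel}, this is \eqref{sharpineq}. For constant $u$ equality is trivial, and on a circle it follows from \eqref{douglas}.

\medskip
\textbf{Step 2: equality implies $X^*=-X$.}

Suppose that equality holds in \eqref{key}. Multiplication by orthogonal projections preserves the Hilbert--Schmidt norm of an operator only if it leaves that operator unchanged. Hence $XP=P'XP$ and $XP'=Q'XQ$. By \eqref{zero}, the same reasoning applies with $P$ and $Q$ exchanged. We obtain
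\[
X_1:=P'XP=XP=XQ',\qquad X_2:=Q'XQ=XQ=XP',
\]
and $X=X_1+X_2$.

Since $P'X_1=X_1$ and $Q'X_1=Q'XP=0$, the range of $X_1$ lies in $N_e$. Since $X_1=X_1P=X_1Q'$, the range of $X_1^*$ lies in $N_i$. So $X_1$ maps $N_i$ into $N_e$ and vanishes on $N_i^\perp$. Similarly, $X_2$ maps $N_e$ into $N_i$ and vanishes on $N_e^\perp$. As $N_i\perp N_e$, \eqref{skew} says that $X_1^*=-X_2$. Therefore $X^*=-X$.

\medskip
\textbf{Step 3: the curve is a circle.}

Comparing the kernels of $X$ and $X^*$, we find that
\begin{equation}\label{KSzero}
\tau(z)\tau(\zeta)=\frac{\zeta-z}{\bar\zeta-\bar z}\qquad\text{for a.e.\ $(z,\zeta)$ with }u(z)\ne u(\zeta).
\end{equation}
If $u$ is not constant a.e., choose $s$ such that $F=\{u>s\}$ and $F'=\Gamma\setminus F$ both have positive length. For almost all $z,z'\in F$ and $\zeta,\zeta'\in F'$, \eqref{KSzero} shows that the cross-ratio
\[
\chi=\frac{(\zeta-z)(\zeta'-z')}{(\zeta-z')(\zeta'-z)}
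\]
satisfies $\chi/\bar\chi=1$. The four points thus lie on a circle or a line.

By Fubini's theorem, for almost every triple $(z',\zeta,\zeta')$ the circle or line through it contains almost all of $F$. Two distinct circles or lines have at most two common points, so almost all triples determine the same one, say $\Sigma$. Then $\Sigma$ contains almost all of $F'$ as well. Since $\Sigma$ is closed and every subarc of $\Gamma$ has positive length, $\Gamma\subset\Sigma$. As $\Gamma$ is a Jordan curve, $\Sigma$ is a circle and $\Gamma=\Sigma$.
\end{proof}

\section{The sharp inequality: case \texorpdfstring{$1<p<2$}{1<p<2}}\label{sec:smallp}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p=2$, the corollary is Theorem~\ref{sharp} combined with \eqref{douglas}. For $1<p<2$ we use a classical device of Schoenberg \cite{sch}. By rotation and scaling, there is $c_p\in(0,\infty)$ such that
\[
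|a|^p=c_p\iint_\C\bigl|1-e^{i\operatorname{Re}(\bar\xi a)}\bigr|^2\,\frac{dA(\xi)}{|\xi|^{2+p}}\qquad(a\in\C).
\]
With $u_\xi=e^{i\operatorname{Re}(\bar\xi u)}$, it follows that
\begin{equation}\label{subord}
\|u\|_{B_p(\Gamma)}^p=c_p\iint_\C\|u_\xi\|_{B_2(\Gamma)}^2\,\frac{dA(\xi)}{|\xi|^{2+p}} ,
\end{equation}
and likewise for $u\circ\varphi$ and $u\circ\psi$ on $\T$. Applying the case $p=2$ to $u_\xi$ and integrating in $\xi$ gives \eqref{pull}.

Equality holds for $u$ if and only if it holds for almost every $u_\xi$. If $u$ is not constant, \eqref{subord} shows that $u_\xi$ is a nonconstant element of $B_2(\Gamma)$ for a set of $\xi$ of positive area. The cases of equality therefore follow from Theorem~\ref{sharp}.
\end{proof}

\begin{remark}\label{largep}
Some restriction on $p$ is necessary in \eqref{pull}. With $g=\psi^{-1}$, the quantity $\|u\circ\psi\|_{B_p(\T)}^p$ is obtained from $\|u\|_{B_p(\Gamma)}^p$ by inserting the weight
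\[
\kappa(z,\zeta)=\frac{|g'(z)|\,|g'(\zeta)|\,|z-\zeta|^2}{|g(z)-g(\zeta)|^2}.
\]
If $\Gamma$ is a square, $|g'|$ tends to infinity at the vertices. So there are distinct points $z_0,\zeta_0$, which are not vertices, with $\kappa(z_0,\zeta_0)>2$. Let $u\in E$ be real, attaining its maximum only at $z_0$ and its minimum only at $\zeta_0$. Both integrals are finite for $p=2$, and as $p\to\infty$ they concentrate at $(z_0,\zeta_0)$ and $(\zeta_0,z_0)$. Their ratio thus tends to $\kappa(z_0,\zeta_0)$, and \eqref{pull} fails for all large $p$.
\end{remark}

\end{document}
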